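# The Symmetric Gaussian Problem for Small Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Symmetric Gaussian Problem asks how unlikely it can be that two $\rho$-correlated Gaussian vectors land in two origin-symmetric sets of measures $a$ and $b$, in any dimension. For small sets we show that the answer is, up to factors depending only on $\rho$,
$$(ab)^{\frac1{1-\rho^2}}\Big(\log\frac1{ab}\Big)^{\frac{\rho^2}{1-\rho^2}}.$$
We deduce:

- The conjecture that a ball and the complement of a ball are optimal fails for every $\rho\in(0,1)$, by an unbounded factor, even if the dimension of the balls may be chosen freely.
- The same formula governs even low-influence functions on the discrete cube.

## 1 Introduction

Lower bounds on the probability that correlated Gaussian vectors fall in prescribed sets are used in communication complexity, hardness of approximation and social choice. For arbitrary sets the best bound is Borell's [2]. In their work on Gap-Hamming-Distance, Chakrabarti and Regev [4] needed a stronger bound for symmetric sets. The question of the best such bound appears in O'Donnell's list [16] as the Symmetric Gaussian Problem. We determine its order of magnitude for small sets and disprove the conjectured form of the optimizers.

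### 1.1 Least correlated symmetric sets

Fix $\rho\in(0,1)$. Call $X,Y\sim N(0,I_n)$ *$\rho$-correlated* if they are jointly normal with $\mathbf E XY^T=\rho I_n$. Write $\gamma$ for the standard Gaussian measure, and put
$$\mathsf P(A,B)=\mathbf P(X\in A,\ Y\in B),\qquad \theta=\frac{\rho^2}{1-\rho^2}.$$

**Theorem 1.1** ([2]). *Among sets of given measures, $\mathsf P(A,B)$ is minimized by two opposite half-spaces.*

A set is *symmetric* if $A=-A$. It is *round* if it or its complement has the form $\{x:|\Pi x|\le r\}$, where $\Pi$ is an orthogonal projection of any nonzero rank.

**Definition 1.2.** $S(a,b)$ is the infimum of $\mathsf P(A,B)$ over all $n$ and all symmetric Borel sets $A,B\subseteq\mathbb R^n$ with $\gamma(A)=a$ and $\gamma(B)=b$. The infimum over those pairs in which at least one set is round is $S^{\rm round}(a,b)$.

The answer proposed in [16] is a centered ball and the complement of a centered ball. Heilman [10] showed that intervals or their complements are optimal on the line at small correlation. He also showed that the full-dimensional ball need not be optimal when $n\ge2$ is prescribed. This leaves the version in which the dimension of the ball is free. The analogous conjecture for Gaussian perimeter also takes this form; see [1, 11].

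**Conjecture 1.3.** $S(a,b)=S^{\rm round}(a,b)$ *for all* $a,b$.

The best lower bound known to us for small sets comes from the even reverse hypercontractive inequality of Nakamura and Tsuji [15]. It gives $S(a,b)\ge(ab)^{1+\theta}$. Our main theorem supplies the missing factor.

**Theorem 1.4.** *There are $c,C>0$ depending only on $\rho$, and an absolute constant $c_0>0$, with the following property. Let $a,b\in(0,\frac12]$ and $L=\log\frac1{ab}$. Then*

*i)* $S(a,b)\ge c\,(ab)^{1+\theta}L^\theta$.

*ii) If $\max(a,b)\le c_0/\sqrt L$, then* $S(a,b)\le C\,(ab)^{1+\theta}L^\theta$.

Round sets can miss this order by a power of $L$.

**Theorem 1.5.** *Let $t>1$ be a non-integer and $a=(\log\frac1b)^{-t/2}$. For all sufficiently small $b$,*
$$S^{\rm round}(a,b)\ \ge\ c(\rho,t)\Big(\log\frac1b\Big)^{\theta(t-\lfloor t\rfloor)/2}S(a,b).$$
*In particular, Conjecture 1.3 is false for every $\rho\in(0,1)$.*

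For $t=3/2$, a rectangle and two thin arcs in the plane already attain the optimal order. For large $r$, let
$$A=[-r^{-1},r^{-1}]\times[-r^{-1/2},r^{-1/2}],\qquad B=\{y:\ r\le|y|\le r+r^{-1},\ |y_2|\le r^{1/2}\}.$$
Then $a\asymp r^{-3/2}$ and $b\asymp r^{-1/2}e^{-r^2/2}$. Since $x\cdot y$ is bounded on $A\times B$,
$$\mathsf P(A,B)\asymp r^{-2}e^{-(1+\theta)r^2/2}\asymp(ab)^{1+\theta}L^\theta.$$

### 1.2 Application to even functions

Let $x,y$ be uniform on $\{-1,1\}^n$, with independent pairs $(x_i,y_i)$ satisfying $\mathbf Ex_iy_i=\rho$. The $i$-th influence of a function $f$ is $\mathbf E\operatorname{Var}_{x_i}f$.

**Theorem 1.6.** *For every $\epsilon>0$ there is $\tau=\tau(\epsilon,\rho)>0$ such that all even $f,g:\{-1,1\}^n\to[0,1]$ with influences at most $\tau$ satisfy*
$$\mathbf Ef(x)g(y)\ge S(\mathbf Ef,\mathbf Eg)-\epsilon.$$
*For any prescribed limiting means, the bound is asymptotically attained by even $\{0,1\}$-valued functions whose influences tend to zero.*

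### 1.3 Method and earlier ideas

We split $X$ and $Y$ into two independent parts each, and reveal the first part of $X$ and the second part of $Y$. This is a two-step form of the time reversal that Courtade, Fathi and Mikulincer [6] used to prove Fathi's symmetrized Talagrand inequality [8].

If $\mathsf P(A,B)$ is near its minimum, the splitting shows that a quadratic polynomial is large on a fixed fraction of each set. The revealed part of each vector then gives a direction in which the set is thin. Smoothing in these two directions gains the factor $L^\theta$. The idea of gaining a logarithm by perturbing along the conditional drift comes from Eldan and Lee [7] and Lehec [13].

### 1.4 Organization

Section 2 fixes notation and lists the results we quote. Section 3 proves the splitting inequality. Sections 4 and 5 prove the two parts of Theorem 1.4. Section 6 treats round sets, and Section 7 treats the discrete cube.

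## 2 Preliminaries

### 2.1 Conventions

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\rho$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable or vector, and $\|M\|$ for the Hilbert–Schmidt norm of a matrix. The measure $\gamma$ conditioned on $A$ is $\gamma_A$, and $U_\rho f(y)=\mathbf E[f(X)\mid Y=y]$ is the noise operator.

Put $\kappa=\rho/(1-\rho^2)$, so that $\kappa\rho=\theta$. A $\rho$-correlated pair has mutual information $\iota=-\frac n2\log(1-\rho^2)$. Its density with respect to $\gamma\otimes\gamma$ is
$$\exp\Big(\kappa\,x\cdot y-\tfrac\theta2(|x|^2+|y|^2)+\iota\Big).\tag{1}$$

Differential entropy is $h$ and mutual information is $I$. Entropy relative to $\gamma$ is
$$D(X)=-h(X)+\tfrac12\mathbf E|X|^2+\tfrac n2\log2\pi,$$
so that $D(\gamma_A)=\log(1/\gamma(A))$. The quadratic Wasserstein distance from the law of $X$ to $\gamma$ is $W(X)$.

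Let $\psi(\lambda)=\lambda-1-\log\lambda\ge0$. Independent Gaussians maximize entropy for given second moments of the coordinates, so
$$\sum_i\psi(\mathbf EX_i^2)\le2D(X).\tag{2}$$

For sets of measures $a,b>0$, define the *excess*
$$\delta(A,B)=\log\mathsf P(A,B)-(1+\theta)\log(ab).$$
Theorem 1.4(i) says that $\delta\ge\theta\log L-C$ for symmetric sets.

### 2.2 Quoted results

**Optimal transport** (Brenier, McCann; see [17, Chapters 2 and 4]). Let $X$ have a density, finite second moment and finite entropy, and let $G\sim\gamma$. There is a gradient $T$ of a convex function such that $T(G)$ has the law of $X$ and $\|T(G)-G\|_2=W(X)$. Its almost everywhere derivative $J$ is positive semidefinite, and the Jacobian equation gives
$$\mathbf E\log\det J(G)=h(X)-h(G).$$

**The Föllmer drift** [9]. Let $(\beta_s)$ be Brownian motion conditioned on $\beta_1\in A$, and let $v_s=\mathbf E[\beta_1-\beta_s\mid\beta_s]/(1-s)$. Then $\beta_t-\int_0^tv_s\,ds$ is a standard Brownian motion. Hence
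$$W(\gamma_A)\le\int_0^1\|v_s\|_2\,ds.\tag{3}$$

**Anti-concentration** (Carbery and Wright [3]). If $R$ is a nonzero polynomial of degree at most two in Gaussian variables, then $\mathbf P(|R|\le\eta\|R\|_2)\le C\sqrt\eta$ with $C$ absolute. Hence
$$\mathbf E|R|^{-1/4}\le C\,|\mathbf ER|^{-1/4}.\tag{4}$$

**Chi distributions.** For $G\sim N(0,I_k)$, the density of $|G|$ is at most $1$. By Stirling's formula it is at least an absolute constant at points $r>0$ with $-\frac12\sqrt k\le r^2-k\le5\sqrt k$. The law of $|G+z|$ is a mixture of chi laws with $k+2j$ degrees of freedom, where $j$ is Poisson with mean $|z|^2/2$. It therefore also has density at most $1$, and it increases stochastically with $|z|$.

## 3 A splitting inequality

For random vectors $X,Y$ with finite second moments and entropies, let
$$\mathcal E(X,Y)=\iota+\sup\{\kappa\,\mathbf EX\cdot Y-I(X;Y)\},$$
where the supremum is over all couplings of their laws.

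Part (i) of the next lemma is an entropic form of the inequality of [15], which was extended beyond even functions in [5]. We claim no novelty for it, but include a proof.

**Lemma 3.1.**

*i)* $\mathcal E(X,Y)\ge\kappa\,\mathbf EX\cdot\mathbf EY+\theta\,(h(X)+h(Y)-n\log2\pi)$.

*ii) If $X$ and $Y$ are centered, then* $\mathcal E(X,Y)\ge\frac\theta2\mathbf E(|X|^2+|Y|^2)-\frac\theta2(W(X)+W(Y))^2$.

*Proof.* Let $T,T'$ be the transport maps from $\gamma$ to the two laws, with derivatives $J,J'$. For $r$-correlated $G,G_r$, put $F(r)=\mathbf E\,T(G)\cdot T'(G_r)$. By data processing, $\mathcal E(X,Y)\ge F(\rho)$.

i) Expanding in Hermite polynomials gives, for $0<r<1$,
$$F'(r)=r^{-1}\,\mathbf E\operatorname{tr}\big(\nabla U_{\sqrt r}T(G)\,\nabla U_{\sqrt r}T'(G)\big).$$
Both matrices are symmetric. Since $T$ is monotone, Fatou's lemma applied to difference quotients gives $\nabla U_{\sqrt r}T\succeq\sqrt r\,U_{\sqrt r}J$, and likewise for $T'$. Therefore
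$$F'(r)\ge\mathbf E\operatorname{tr}\big(J(G)J'(G_r)\big)\ge n+\mathbf E\log\det J(G)+\mathbf E\log\det J'(G).$$
The second step uses $\lambda\ge1+\log\lambda$ for the eigenvalues of the product. The right side equals $h(X)+h(Y)-n\log2\pi$. Now integrate from $0$ to $\rho$.

ii) Write $T=\mathrm{id}+\xi$ and $T'=\mathrm{id}+\xi'$. Since $\kappa\rho=\theta$, the terms linear in $\xi$ and $\xi'$ cancel, and
$$\kappa F(\rho)-\tfrac\theta2\mathbf E(|X|^2+|Y|^2)=\kappa\,\mathbf E\,\xi(G)\cdot\xi'(G_\rho)-\tfrac\theta2\big(W(X)^2+W(Y)^2\big).$$
As $\xi$ and $\xi'$ are centered, $|\mathbf E\,\xi(G)\cdot\xi'(G_\rho)|\le\rho\,W(X)W(Y)$. In both parts, the coupling $(T(G),T'(G_\rho))$ contributes at least $\kappa F(\rho)$ to $\mathcal E(X,Y)$; this is the normalization in which the data processing bound above is used. ∎

**Lemma 3.2.** *Let $X\sim\gamma_A$ and $a=\gamma(A)$. Let $\zeta\sim N(0,1)$ be independent of $X$, and for $u\in\mathbb R^n$ put $g(A,u)=h(X+\zeta u)-h(X)$.*

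*i) If $D(Y)<\infty$, then*
$$\mathbf E\log U_\rho1_A(Y)\ge(1+\theta)\log a-\theta D(Y)+\kappa\,\mathbf EX\cdot\mathbf EY+\theta\,g(A,u)-\kappa\|u\cdot Y\|_2.$$

*ii) If $u\ne0$, then* $g(A,u)\ge\mathbf E\log|u\cdot X|-1$.

*iii) If $A$ and $B$ are symmetric, then* $\log\mathsf P(A,B)\ge\log(ab)-\frac\theta2\big(W(\gamma_A)+W(\gamma_B)\big)^2$.

*Proof.* By (1), $U_\rho1_A(y)/a$ is the $\gamma_A$-average of an exponential. For any coupling, apply the Gibbs variational inequality with the conditional law of $X$ given $Y=y$, and average over $y$. This gives
$$\mathbf E\log U_\rho1_A(Y)\ge\log a+\mathcal E(X,Y)-\tfrac\theta2\mathbf E(|X|^2+|Y|^2).\tag{5}$$
With $Y\sim\gamma_B$, Jensen's inequality and Lemma 3.1(ii) yield (iii).

Given a coupling of $X+\zeta u$ with $Y$, sample $(X,\zeta)$ conditionally on $X+\zeta u$, independently of $Y$. Data processing and Cauchy–Schwarz give
$$\mathcal E(X,Y)\ge\mathcal E(X+\zeta u,Y)-\kappa\|u\cdot Y\|_2.$$
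Inserting this and Lemma 3.1(i) in (5) proves (i).

For (ii), condition on the projection of $X$ to $u^\perp$, and put $V=u\cdot X/|u|$. The conditional density $f$ of $V$ is a multiple of $e^{-t^2/2}$ on some set and zero elsewhere. Hence, whenever $f(t)>0$,
$$\mathbf P(|V|\ge|t|)\le2f(t)/|t|.$$
Evaluated at $t=V$, the left side is uniform on $[0,1]$. Taking logarithms and expectations gives $h(V)\le\log(2e)-\mathbf E\log|V|$. Also $h(V+|u|\zeta)\ge\log|u|+\frac12\log(2\pi e)$. Subtract, and average over the conditioning. ∎

We now set up the splitting. Fix symmetric sets $A,B\subseteq\mathbb R^n$ and a vector $s\in(0,1)^n$. Let $(X^1,Y^1)$ and $(X^2,Y^2)$ be independent $\rho$-correlated pairs. With coordinatewise operations, the pair
$$X=\sqrt s\,X^1+\sqrt{1-s}\,X^2,\qquad Y=\sqrt s\,Y^1+\sqrt{1-s}\,Y^2$$
is again $\rho$-correlated. Define the sections
$$A_x=\{z:\sqrt s\,x+\sqrt{1-s}\,z\in A\},\qquad B_y=\{z:\sqrt s\,z+\sqrt{1-s}\,y\in B\}.$$
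The vectors $X^1$ and $Y^2$ are independent. Given both of them, $X^2$ and $Y^1$ are independent. Thus
$$\mathsf P(A,B)=\iint U_\rho1_{A_x}(y)\,U_\rho1_{B_y}(x)\,d\gamma(x)\,d\gamma(y).\tag{6}$$

For the rest of this section and in Section 4, expectations refer to a different law. Take $X\sim\gamma_A$, $Y\sim\gamma_B$ and $G,G'\sim\gamma$, all independent, and put
$$X^1=\sqrt s\,X+\sqrt{1-s}\,G,\qquad X^2=\sqrt{1-s}\,X-\sqrt s\,G,$$
$$Y^1=\sqrt s\,Y+\sqrt{1-s}\,G',\qquad Y^2=\sqrt{1-s}\,Y-\sqrt s\,G'.$$
Given $X^1=x$, the vector $X^2$ has law $\gamma_{A_x}$. Given $Y^2=y$, the vector $Y^1$ has law $\gamma_{B_y}$. Let $m(x)$ and $m'(y)$ be the means of these two laws, and set
$$Z=m(X^1)\cdot Y^2+m'(Y^2)\cdot X^1.$$
Since $m$ is odd, $Z$ is odd in $X^1$, and so it has a symmetric distribution.

**Theorem 3.3** (Splitting inequality). *Let $F$ be an event determined by $(X^1,Y^2)$, of probability $\epsilon>0$. For all linear maps $u,w:\mathbb R^n\to\mathbb R^n$,*
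$$\begin{aligned}\delta(A,B)\ \ge\ &\kappa\,\mathbf E[Z\mid F]-(1+2\theta)\log\tfrac1\epsilon\\&+\theta\,\mathbf E\big[g(A_{X^1},uX^1)+g(B_{Y^2},wY^2)\,\big|\,F\big]\\&-\kappa\,\epsilon^{-1/2}\big(\|uX^1\cdot Y^2\|_2+\|wY^2\cdot X^1\|_2\big).\end{aligned}$$

*Proof.* Let $\omega$ be the law of $(X^1,Y^2)$ given $F$. Its density with respect to $\gamma\otimes\gamma$ is the bounded function $1_F\,\gamma(A_x)\gamma(B_y)/(\epsilon ab)$. Hence
$$\mathbf E_\omega\log\big(\gamma(A_x)\gamma(B_y)\big)=D(\omega)+\log(\epsilon ab).\tag{7}$$
The mutual information $I_\omega$ of its two components is at most $\log(1/\epsilon)$, since that is its entropy relative to a product measure.

By (6) and Jensen's inequality,
$$\log\mathsf P(A,B)\ge\mathbf E_\omega\log U_\rho1_{A_x}(y)+\mathbf E_\omega\log U_\rho1_{B_y}(x)-D(\omega).$$
Apply Lemma 3.2(i) to the first term conditionally on $x$, and to the second conditionally on $y$. The two conditional relative entropies have expected sum $D(\omega)+I_\omega$. By (7), all the terms $D(\omega)$ cancel. What remains of the entropy terms is
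$$(1+\theta)\log(\epsilon ab)-\theta I_\omega\ \ge\ (1+\theta)\log(ab)-(1+2\theta)\log\tfrac1\epsilon.$$
The products of means add up to $\kappa\,\mathbf E[Z\mid F]$. Finally, the average of a conditional $L^2$ norm is at most the $L^2(\omega)$ norm, which is at most $\epsilon^{-1/2}\|\cdot\|_2$. ∎

We will use the following observation twice. Suppose that, for a constant $C_1=C_1(\rho)$,
$$\kappa\,\mathbf E[Z\mid F]-C_1\log\frac1{\mathbf P(F)}\le\Delta\quad\text{for all }F\text{ as above.}\tag{8}$$
The sure event shows that $\Delta\ge0$. The events $\{Z>z\}$ give $\mathbf P(Z>z)\le e^{-(\kappa z-\Delta)/C_1}$. By symmetry, $\|Z\|_2\le C(1+\Delta)$. Taking $u=w=0$ in Theorem 3.3, we obtain:

**Corollary 3.4.** *We have $\delta(A,B)\ge0$, and $\|Z\|_2\le C(1+\delta(A,B))$ for every $s\in(0,1)^n$.*

## 4 Proof of the lower bound

Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $\gamma_A$ and $\gamma_B$, and put
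$$\Theta=-\operatorname{tr}\big((\Sigma-I)(\Sigma'-I)\big).$$
We first show that a small excess forces $\Theta$ to be comparable to $L$.

**Lemma 4.1.** *If $L\ge L_0(\rho)$ and $\delta(A,B)\le2\theta\log L$, then $\Theta\ge L/5$.*

*Proof.* Give all coordinates of $s$ the same value, also called $s$. Then
$$\mathbf E\,m(X^1)(X^1)^T=\mathbf EX^2(X^1)^T=\sqrt{s(1-s)}\,(\Sigma-I),$$
and the corresponding identity holds for $m'$ and $\Sigma'$. Also $\operatorname{Cov}Y^2\succeq sI$. Expanding $Z^2$ and using the independence of $X^1$ and $Y^2$,
$$\mathbf EZ^2\ge s\,\mathbf E|m(X^1)|^2-2s(1-s)\Theta.$$

The drift in (3) satisfies $\mathbf E|v_s|^2=\mathbf E|m(X^1)|^2/(1-s)$. By Corollary 3.4,
$$\|v_s\|_2\le\frac{C\log L}{\sqrt{s(1-s)}}+\sqrt{2\Theta_+},$$
where $\Theta_+=\max(\Theta,0)$. So $W(\gamma_A)\le C\log L+\sqrt{2\Theta_+}$. Exchanging the two sets gives the same bound for $W(\gamma_B)$.

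On the other hand, Lemma 3.2(iii) gives
$$\big(W(\gamma_A)+W(\gamma_B)\big)^2\ge2L-4\log L.$$
Hence $\Theta_+\ge(\frac14-o(1))L$ as $L\to\infty$. ∎

For a symmetric matrix $M$, let $q_M(x)=x\cdot Mx-\operatorname{tr}M$.

**Lemma 4.2.** *Suppose $L\ge200$ and $\Theta\ge L/5$. Then there are symmetric matrices $M,M'$ with $\|M\|\,\|M'\|\le2L$ such that*
$$\gamma_A(q_M\ge L/20)\ge\tfrac1{50},\qquad\gamma_B(q_{M'}\ge L/20)\ge\tfrac1{50}.$$

*Proof.* Choose coordinates in which $\Sigma=\operatorname{diag}(\lambda_i)$. Put $\lambda_i'=\Sigma'_{ii}$ and $p_i=(\lambda_i-1)(1-\lambda_i')$, so that $\Theta=\sum_ip_i$. We have
$$p_i=\psi(\lambda_i)+\psi(\lambda'_i)-\psi(\lambda_i\lambda_i')\le\psi(\lambda_i)+\psi(\lambda_i').$$
By (2), the sum $p$ of the positive $p_i$ lies in $[L/5,2L]$.

Consider only the indices with $p_i>0$. Let $r_i=|\lambda_i-1|/|\lambda_i'-1|$, and let $r$ be a median of the $r_i$ with weights $p_i$. Define diagonal matrices by
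$$M_{ii}=1-\lambda_i'\ \text{ if }r_i\ge r,\qquad M'_{ii}=1-\lambda_i\ \text{ if }r_i\le r,$$
with all other entries zero. Then $\|M\|^2\le p/r$ and $\|M'\|^2\le pr$, which gives the norm bound. Also
$$\mathbf Eq_M(X)=\sum_{r_i\ge r}p_i\ge L/10.$$

A Gaussian integral and (2) give
$$\int e^{q_M/2}\,d\gamma=\exp\Big(\tfrac12\sum_{r_i\ge r}\psi(\lambda_i')\Big)\le\frac1b.$$
Thus $\mathbf Ee^{q_M(X)/2}\le e^L$, and so $\mathbf E(q_M(X)-2L)_+\le2$. It follows that
$$\frac L{10}\le\frac L{20}+2L\,\gamma_A(q_M\ge L/20)+2,$$
which proves the claim for $A$. The argument for $B$ is the same. ∎

Next we adapt the splitting to the covariance of $A$.

**Lemma 4.3.** *Choose coordinates with $\Sigma=\operatorname{diag}(\sigma_i^2)$, take $s_i=1/(1+\sigma_i^2)$, and put $K=1+\|Z\|_2$.*

*i) The largest eigenvalue $\Lambda$ of $\Sigma^{1/2}\Sigma'\Sigma^{1/2}$ satisfies $1+\Lambda\le2K^2$.*

*ii) For every symmetric matrix $M$ there is a bilinear form $b_M$ such that*
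$$\mathbf E[b_M(X^1,X^2)\mid X]=q_M(X),\qquad\mathbf E[b_M(Y^1,Y^2)\mid Y]=q_M(Y),$$
$$\|b_M(X^1,Y^2)\|_2\le2K\|M\|.$$

*Proof.* Here $X^1_i=\sqrt{s_i}(X_i+\sigma_iG_i)$ and $X^2_i=\sqrt{s_i}(\sigma_iX_i-G_i)$, and likewise for $Y$. Define
$$V_i=\frac{X_i^1}{\sigma_i\sqrt{s_i}},\qquad V'_i=\frac{Y_i^2}{\sqrt{s_i}}.$$
The vectors $V$ and $V'$ are independent and centered, with covariances $2I$ and $I+\Sigma^{1/2}\Sigma'\Sigma^{1/2}$.

i) Let $e$ be a unit eigenvector for $\Lambda$. Then
$$\mathbf E[X_j^2\,e\cdot V]=\sqrt{s_j}\,(\sigma_j^2-1)e_j,\qquad\mathbf E[Y_j^2\,e\cdot V']=\sqrt{s_j}\,(1+\Lambda)e_j,$$
$$\mathbf E[X_j^1\,e\cdot V]=2\sqrt{s_j}\,\sigma_je_j,\qquad\mathbf E[Y_j^1\,e\cdot V']=\sqrt{s_j}\,(\Lambda/\sigma_j-\sigma_j)e_j.$$
Consequently
$$\mathbf E[Z\,(e\cdot V)(e\cdot V')]=\sum_js_je_j^2\big((\sigma_j^2-1)(1+\Lambda)+2(\Lambda-\sigma_j^2)\big)=\Lambda-1.$$
By Cauchy–Schwarz, $\Lambda-1\le\|Z\|_2\sqrt{2(1+\Lambda)}$. This implies $\sqrt{1+\Lambda}\le\sqrt2\,K$.

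ii) Put
$$\widetilde M_{ij}=\frac{2\sigma_i\sigma_j}{\sigma_i^2+\sigma_j^2}M_{ij},\qquad b_M(x,z)=\sum_{i,j}\widetilde M_{ij}\,\frac{x_i}{\sigma_i\sqrt{s_i}}\,\frac{z_j}{\sqrt{s_j}}.$$
The conditional mean of $b_M(X^1,X^2)$ is
$$\sum_{i,j}\widetilde M_{ij}\frac{\sigma_j}{\sigma_i}X_iX_j-\operatorname{tr}M.$$
Symmetrizing in $i$ and $j$ turns this into $q_M(X)$. The computation for $Y$ is identical.

Finally, $b_M(X^1,Y^2)=V\cdot\widetilde MV'$ has second moment at most $2(1+\Lambda)\|\widetilde M\|^2$, and $\|\widetilde M\|\le\|M\|$. ∎

*Proof of Theorem 1.4(i).* Since $\delta\ge0$, we may assume that $L$ is large. We may also assume $\delta\le2\theta\log L$. By Lemmas 4.1 and 4.2, we can pass to symmetric subsets on which $q_M\ge L/20$ and $q_{M'}\ge L/20$ respectively. This increases the excess by at most $2(1+\theta)\log50$. Call these subsets $A$ and $B$ again, keep the old value of $L$, and take the splitting that Lemma 4.3 gives for them.

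Let $F$ be an event of probability $\epsilon$ as in Theorem 3.3. Define $u$ and $w$ by
$$ux\cdot z=\frac{\sqrt\epsilon}{K\|M\|}\,b_M(x,z),\qquad wy\cdot z=\frac{\sqrt\epsilon}{K\|M'\|}\,b_{M'}(z,y).$$
By Lemma 4.3(ii), the last line in Theorem 3.3 is at least $-4\kappa$.

Given $X$, the variable $R=b_M(X^1,X^2)$ is a polynomial of degree at most two in $G$, with mean at least $L/20$. By (4), $\mathbf E(L/|R|)^{1/4}\le C$. Jensen's inequality then gives
$$\mathbf E[\log|R|\mid F]\ge\log L-4\log(C/\epsilon).$$
The same bound holds for $b_{M'}(Y^1,Y^2)$. By Lemma 3.2(ii),
$$\mathbf E\big[g(A_{X^1},uX^1)+g(B_{Y^2},wY^2)\,\big|\,F\big]\ge\log\frac{L^2}{K^2\|M\|\,\|M'\|}-9\log\frac1\epsilon-C.$$

Since $\|M\|\,\|M'\|\le2L$, Theorem 3.3 shows that (8) holds with $C_1=1+11\theta$ and
$$\Delta=\delta(A,B)-\theta\log L+2\theta\log K+C.$$
Therefore $\Delta\ge0$ and $K\le C(1+\Delta)$. We conclude that
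$$\delta(A,B)-\theta\log L\ \ge\ \Delta-2\theta\log(1+\Delta)-C\ \ge\ -C.\qquad∎$$

## 5 Sets attaining the bound

We use level sets of two Gaussian densities whose covariances are inverse to each other. One extra coordinate lets the dimension vary continuously.

*Proof of Theorem 1.4(ii).* Let $R$ be large and let $d\ge1$ be real. Put $k=\lfloor d\rfloor$. Define $\lambda\in(0,1)$ and $\lambda_0=\lambda^{d-k}$ by
$$k\,\frac{(1-\lambda)^2}\lambda+\frac{(1-\lambda_0)^2}{\lambda_0}=2R.$$
Set
$$\alpha=\tfrac12\big(k\psi(\lambda)+\psi(\lambda_0)\big),\qquad\beta=\tfrac12\big(k\psi(1/\lambda)+\psi(1/\lambda_0)\big).$$
Then $\alpha+\beta=R$. The number $\alpha$ depends continuously on $d$. It is at most $\frac12\log(2R+2)$ at $d=1$, and it tends to $R/2$ as $d\to\infty$.

Let $N=\sqrt k\,(1-\lambda)$ and $N'=N/\lambda$. Since $\lambda\le\lambda_0\le1$, we have $R\le NN'\le2R$, and hence $N'\ge\sqrt R$. Also $N\ge\frac12$. This is clear if $\lambda\le\frac12$, and otherwise $N^2\ge R/2$.

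On $\mathbb R^k\times\mathbb R$, let $f$ and $f'$ be the densities with respect to $\gamma$ of the centered Gaussians whose covariances are $\operatorname{diag}(\lambda I_k,\lambda_0)$ and its inverse. By (1), multiplying the law of a $\rho$-correlated pair by $(f(x)f'(y))^{1+\theta}$ gives the law $\pi$ of
$$X=(\sqrt\lambda\,G,\ \sqrt{\lambda_0}\,G_0),\qquad Y=(G'/\sqrt\lambda,\ G_0'/\sqrt{\lambda_0}),$$
where $(G,G_0)$ and $(G',G_0')$ are $\rho$-correlated. Under $\pi$,
$$\log f(X)=\alpha-\tfrac{1-\lambda}2(|G|^2-k)-\tfrac{1-\lambda_0}2(G_0^2-1),$$
$$\log f'(Y)=\beta+\tfrac{1-\lambda}{2\lambda}(|G'|^2-k)+\tfrac{1-\lambda_0}{2\lambda_0}(G_0'^{\,2}-1).$$

Write $x_0,y_0$ for the extra coordinates, and define the symmetric sets
$$A=\Big\{|x_0|\le\lambda_0^{1/2},\ \ \tfrac1{2eN}\le e^{-\alpha}f\le\tfrac1{2N}\Big\},$$
$$B=\Big\{|y_0|\le\lambda_0^{-1/2},\ \ \tfrac1{2eN'}\le e^{-\beta}f'\le\tfrac1{2N'}\Big\}.$$
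Fix $G_0,G_0'\in[-1,1]$.

- The condition $X\in A$ says that $|G|^2-k$ lies in a subinterval of $[0,5\sqrt k]$ of length $2\sqrt k/N$.
- For large $R$, the condition $Y\in B$ says that $|G'|^2-k$ lies in a subinterval of $[-\frac12\sqrt k,1]$ of length $2\sqrt k/N'$.

Thus $|G|$ and $|G'|$ are confined to intervals whose lengths are comparable to $1/N$ and $1/N'$. By Section 2.2, their densities are bounded below on these intervals, and their joint density is at most $(1-\rho^2)^{-1/2}$. Undoing the changes of measure gives, with $c_1$ absolute,
$$\gamma(A)\ge c_1e^{1-\alpha},\qquad\gamma(B)\ge c_1e^{1-\beta},$$
$$\mathsf P(A,B)\le\big(4e^2NN'e^{-R}\big)^{1+\theta}\frac C{NN'}\le Ce^{-(1+\theta)R}R^\theta.$$

Now suppose $b\le a\le c_0/\sqrt L$, and take $R=\log(c_1^2/ab)$. If $c_0$ is small enough, then $R$ is large and
$$\tfrac12\log(2R+2)\le\log(c_1/a)\le R/2.$$
So we can choose $d$ with $|\alpha-\log(c_1/a)|\le1$. Then $\gamma(A)\ge a$ and $\gamma(B)\ge b$. Passing to symmetric subsets of measures exactly $a$ and $b$ completes the proof. ∎

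## 6 Round sets are not optimal

*Proof of Theorem 1.5.* Constants in this proof may depend on $t$. Note that $L\sim\log(1/b)$ as $b\to0$. Since $t>1$, Theorem 1.4(ii) applies for small $b$. It is therefore enough to show that
$$\delta(A,B)\ge\theta\Big(1+\frac{t-\lfloor t\rfloor}2\Big)\log L-C\tag{9}$$
whenever one of the two sets is round.

If $A$ is round with projection $\Pi$, then $U_\rho1_A$ is a monotone function of $|\Pi y|$. The best $B$ of a given measure is then round with the same projection. The same holds with the roles exchanged. So we may assume that each of $A,B\subseteq\mathbb R^k$ is a centered ball or the complement of one. Their covariances are $\lambda I_k$ and $\lambda'I_k$.

We may also assume $\delta\le2\theta\log L$. Lemma 4.1, Lemma 4.3(i), Corollary 3.4 and (2) then give
$$k(\lambda-1)(1-\lambda')\ge L/5,\qquad\lambda\lambda'\le C\log^2L,$$
$$k\psi(\lambda)\le t\log L,\qquad k\psi(\lambda')\le2L.$$
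By the first inequality, exactly one of $\lambda,\lambda'$ exceeds $1$. Square that inequality and use $(x-1)^2\le2\max(1,x)\psi(x)$. This gives
$$\max(\lambda,\lambda')\ge cL/\log L.$$
The third inequality prevents $\lambda$ from being so large. Hence $\lambda'\ge cL/\log L$, and so $\lambda\le C\log^3L/L$. Thus $\psi(\lambda)\ge(1-o(1))\log L$, and the third inequality gives $k\le t+o(1)$. For small $b$ we conclude that $k\le\lfloor t\rfloor$.

Since $\lambda<1<\lambda'$, the set $A$ is a ball and $B=\{|y|\ge r\}$. As $k$ is bounded, $A$ has radius at most $1$, while $r^2\sim2L$ and $b\asymp r^{k-2}e^{-r^2/2}$. By symmetry we may replace $e^{\kappa x\cdot y}$ in (1) by $\cosh(\kappa\,x\cdot y)\ge1$. Therefore
$$\mathsf P(A,B)\ge c\,a\,r^{k-2}e^{-(1+\theta)r^2/2}\ge c\,a\,b^{1+\theta}L^{\theta(1-k/2)}\ge c\,(ab)^{1+\theta}L^{\theta(1+(t-k)/2)}.$$
This proves (9). ∎

## 7 Even low-influence functions

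We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz [14], in the form for Lipschitz test functions given by Isaksson and Mossel [12, Theorem 3.6]. Fix $\eta\in(0,1)$ and a Lipschitz function $\Psi:\mathbb R^2\to\mathbb R$. Let $P$ and $Q$ be the multilinear expansions of $f$ and $g$, with the part of degree $j$ multiplied by $(1-\eta)^j$. For $\rho$-correlated Gaussian vectors $X,Y$, the principle states that
$$\mathbf E\Psi(P(x),Q(y))-\mathbf E\Psi(P(X),Q(Y))\to0\quad\text{as }\tau\to0,$$
uniformly in $n$ and in $[0,1]$-valued $f,g$ with influences at most $\tau$.

*Proof of Theorem 1.6.* Replacing $f,g$ by $P,Q$ changes $\mathbf Ef(x)g(y)$ by at most $\sup_j\rho^j(1-(1-\eta)^{2j})$. Choose $\eta$ so that this is at most $\epsilon/4$.

Let $\bar P$ and $\bar Q$ be the truncations of $P$ and $Q$ to $[0,1]$. They are even functions on $\mathbb R^n$, and they agree with $P$ and $Q$ on the cube. For small $\tau$, the expectations of $\bar P$, of $\bar Q$ and of their product each change by at most $\epsilon/4$ when $(x,y)$ is replaced by $(X,Y)$.

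Add two Gaussian coordinates $z_1,z_2$, and let $\Phi$ be the normal distribution function. The symmetric sets
$$A=\{2\Phi(|z_1|)-1\le\bar P\},\qquad B=\{2\Phi(|z_2|)-1\le\bar Q\}$$
have measures $\mathbf E\bar P(X)$ and $\mathbf E\bar Q(Y)$, and $\mathsf P(A,B)=\mathbf E\bar P(X)\bar Q(Y)$. The function $S$ is $1$-Lipschitz in each variable, as one sees by adding or removing symmetric sets. This proves the inequality.

For sharpness, approximate a nearly optimal Gaussian pair by symmetric finite unions of boxes. Substitute for each coordinate a normalized sum of $N$ bits, using disjoint blocks of bits. The boundaries of the boxes are null sets. So, by the central limit theorem, the means and the joint probability converge as $N\to\infty$, and the influences tend to zero. ∎

## 8 Conclusion

We have determined the value of the Symmetric Gaussian Problem up to constants whenever $\max(a,b)\le c_0/\sqrt L$, and shown that round sets need not come within any constant factor of it.

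We have not identified exact minimizers or the best constants. Outside this range we prove only the lower bound. Our counterexamples have very unequal measures, so they do not decide the case $b=1-a$, which includes the noise stability of a single symmetric set.
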